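# AN ELIASHBERG–GROMOV TYPE THEOREM FOR COMPLEX LIE GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1992, Eliashberg and Gromov proved that a Stein manifold of dimension $d$ embeds properly in $\mathbf C^n$ as soon as $n>(3d+1)/2$. We show that for $d\ge 3$ the same bound holds for every connected Stein Lie group of dimension $n$, and that the embedding can be found in any prescribed homotopy class. This covers the tori $(\mathbf C^*)^n$ and all complex semisimple groups. The bound previously known for this class of targets was $n\ge 2d+1$.

## 1. Introduction

Throughout, $X$ is a Stein manifold of dimension $d$, and $\mathbf C^*=\mathbf C\setminus\{0\}$. A *Stein Lie group* is a complex Lie group whose underlying manifold is Stein. Every complex linear algebraic group is one.

We start from the theorem of Eliashberg and Gromov [9]: *$X$ admits a proper holomorphic embedding into $\mathbf C^n$ whenever $n>(3d+1)/2$.* For $n\le 2d$ this is not a statement about general position, since double points are then stable under perturbation. An example of Forster [11] shows that the bound is optimal for even $d$. For odd $d\ge3$, Schürmann [21] lowered it by one.

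Our result replaces $\mathbf C^n$ by an arbitrary Stein Lie group.

**1.1 Theorem.** *Let $X$ be a Stein manifold of dimension $d\ge 3$, and let $G$ be a connected Stein Lie group of dimension $n>(3d+1)/2$. Then every continuous map $X\to G$ is homotopic to a proper holomorphic embedding $X\hookrightarrow G$.*

For instance, given any $n>(3d+1)/2$ classes in $H^1(X,\mathbf Z)$, there are nowhere vanishing holomorphic functions with these winding classes which embed $X$ as a closed submanifold of $(\mathbf C^*)^n$. By Forster's example, the bound in the theorem cannot be lowered when $d$ is even.

Buzzard and Forstnerič [5] asked how much of a proper embedding can be prescribed. They showed, using holomorphic automorphisms, that an embedding of $\mathbf C$ in $\mathbf C^2$ can be made to follow a given real curve. When the target has topology, the first thing to prescribe is the homotopy class.

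The closest earlier result of this kind also rests on automorphisms. Andrist, Forstnerič, Ritter and Wold [3] proved the conclusion of theorem 1.1 for Stein targets with the density or volume density property, provided $n\ge 2d+1$. Linear algebraic groups are among these targets [17]. For $n=2d$, Forstnerič [14] obtained proper immersions. Injectivity in [3] comes from general position, so that method stops at $2d+1$. The algebraic embedding theorems of Feller and van Santen [10] and Kaliman [16] also lie in the general position range. If $G$ contains a closed copy of $\mathbf C^l$ with $l>(3d+1)/2$, one can of course apply [9], but this gives only null-homotopic embeddings.

Theorem 1.1 falls short of the two main open problems in the subject. It says nothing about Forster's conjecture that every open Riemann surface embeds properly in $\mathbf C^2$, and it does not cover arbitrary targets with the density property. We also do not obtain Schürmann's improvement for odd $d$, the case $(d,n)=(2,4)$, or approximation as in [5].

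The proof fibres $G$ over a quotient $Q=G/H$, where $H$ is solvable of dimension $\lceil d/2\rceil$. We first find a map $X\to G$ whose projection to $Q$ is a finite map on each member of an exhaustion of $X$. We then remove the singularities by moving in the fibres.

The second half adapts the elimination method of [9] and the exhaustion scheme of [21] to fibres which need not be vector spaces. The main new difficulty is the first half. In the Euclidean case one uses Bishop's almost proper maps $X\to\mathbf C^d$, and these have no analogue here. For example, no open subset of $\mathbf C^d$ is mapped properly onto a product of annuli by an entire map $\mathbf C^d\to(\mathbf C^*)^d$, because such a map is trivial on fundamental groups. Moreover, $Q$ is in general not Stein.

Instead we push the boundary of a domain in $X$ outward in $Q$ with sums of peak functions. This idea goes back to Løw [19], Stensønes [22] and Dor [7]. Drinovec Drnovšek and Forstnerič [8] carried it out in manifolds of dimension at least $2d$, whereas we need it in dimension $d+1$. We choose the coefficients by a local-to-global argument in the spirit of Donaldson [6], based here on the Lovász local lemma.

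Our main outside tool is the following case of the Oka principle for stratified bundles ([12], or [13, Theorem 5.4.4]). For Oka manifolds and their basic properties see [13, Chapter 5].

**1.2 Proposition.** *Let $\Omega$ be a Stein manifold with a finite filtration by closed analytic subsets whose successive differences are smooth. Let $\mathcal E\subset\Omega\times\mathbf C^l$ be open. Suppose that over each connected component of each difference, $\mathcal E$ is a holomorphic fibre bundle with Oka fibre. Then a continuous section of $\mathcal E$ which is holomorphic near a compact holomorphically convex set $D\subset\Omega$ can be approximated uniformly on $D$ by holomorphic sections over $\Omega$.*

We fix some notation. The open unit ball of a Hermitian space is $\mathbf B$. We regard $X$ as a closed submanifold of some $\mathbf C^N$ and write $\langle x,p\rangle=\sum x_i\bar p_i$. The Lie algebra $\mathfrak g$ of $G$ is identified with $\mathbf C^n$. An analytic set of negative dimension is empty.

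## 2. Some lemmas

The first lemma chooses the fibration. It also provides strongly pseudoconvex hypersurfaces which sweep out the base without passing through critical points.

**2.1 Lemma.** *Let $G=G_0\times A$, where $G_0$ is connected and semisimple (possibly trivial) and $A$ is a product of copies of $\mathbf C$ and $\mathbf C^*$. Let $n=\dim G$ and $2\le k\le\lceil n/3\rceil$. Then there exist a closed connected subgroup $H$ of dimension $k$, biholomorphic to a product of copies of $\mathbf C$ and $\mathbf C^*$, and an injective holomorphic immersion $w\colon Q=G/H\to\mathbf C^M$ with the following property. For every compact $D\subset Q$ and every $R>0$ there is a smooth family $\rho_t$, $t\in[0,1]$, of strictly plurisubharmonic functions on $Q$ such that*

(i) *$\rho_0>0$ on $D$, and $\rho_1<0$ on $\{|w|\le R\}$,*

(ii) *$d\rho_t\ne0$ on $\{\rho_t=0\}$, and*

(iii) *the sets $\{\rho_t\le0\}$ all agree outside one compact set $E\subset Q$.*

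*Proof.* Suppose first that $G_0$ is trivial. Let $H$ be the product of $k$ factors of $A$, so that $Q$ is the product of the others, and let $w$ be a proper embedding of $Q$. Let $\rho$ be the sum of the functions $|z_i|^2$ on the factors $\mathbf C$ and $\log^2|z_i|$ on the factors $\mathbf C^*$. This is a strictly plurisubharmonic exhaustion function whose only critical value is $0$. After composing it with a translation we have $\rho>1$ on $D$. Then $\rho_t=\rho-1-ct$ works for large $c$.

Now let $G_0$ be nontrivial. We use standard facts on algebraic groups from [4]. Choose a Borel subgroup $TU$, with $T$ a maximal torus and $U$ unipotent. Since $\dim G_0=2\dim U+\dim T\le3\dim U$, we have $k\le\dim U+\dim A$.

Order the positive roots by decreasing height. The first $j$ root spaces span a subalgebra, so $U$ has closed connected subgroups of every dimension which are normalized by $T$. Each is isomorphic to an affine space. We may therefore take $H=U_1\times A_1$ of dimension $k$, where $U_1$ is such a subgroup and $A=A_1\times A_2$ is a partition of the factors. Then $Q=(G_0/U_1)\times A_2$.

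Choose nontrivial dominant characters $\chi_1,\dots,\chi_r$ which generate the character group of $T$. Let $v_1,\dots,v_r$ be highest weight vectors with these weights. Their common stabilizer is $U$. Let $a(s)$, $s\in\mathbf R$, be a one-parameter subgroup of $T$ generated by a vector in the open positive Weyl chamber. Then $a(s)v_i=e^{c_is}v_i$ with $c_i>0$.

By Chevalley's theorem, and because $U_1$ has no characters, $U_1$ is the stabilizer of a vector $v$ in some representation of $G_0$. The weight components of $v$ are also fixed by $U_1$, since $T$ normalizes $U_1$. Tensor each nonzero component with a high power of $v_1$, and call the results $v_{r+1},\dots,v_l$. The common stabilizer of $v_1,\dots,v_l$ is $U_1$, and $a(s)v_i=e^{c_is}v_i$ with $c_i>0$ for every $i\le l$.

Write the Iwasawa decomposition as $G_0=K_0T_+U$, and use $K_0$-invariant Hermitian norms. Let $w_2$ be a proper embedding of $A_2$, and define
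$$w(gU_1,z)=(gv_1,\dots,gv_l,w_2(z)),\qquad \sigma(gU_1,z)=\sum_{i\le r}\log|gv_i|.$$
Then $w$ is an injective immersion. The function $\sigma$ is smooth and plurisubharmonic, and it is bounded above wherever $|w|$ is bounded.

We claim that every set $\{\sigma\ge -c,\ |w|\le c\}$ is compact. Write $g=\kappa tu$ according to the Iwasawa decomposition. For $i\le r$ we have $|gv_i|=\chi_i(t)|v_i|$. On the set in question these numbers are bounded above and their product is bounded below, so $t$ stays in a compact set. Hence $u\cdot(v_1,\dots,v_l)$ is bounded. Orbits of unipotent groups are closed, so $uU_1$ stays in a compact subset of $U/U_1$. This proves the claim.

Choose a smooth convex nondecreasing function $\varphi$ which vanishes exactly on $(-\infty,0]$, and put
$$\rho_t=|w|^2+\varphi\big(\sigma-(2t-1)c\big)-R^2-1.$$
These functions are strictly plurisubharmonic, and (i) holds for large $c$. Both $|w|^2$ and $\sigma$ have positive derivative along the flow $(gU_1,z)\mapsto(ga(s)U_1,z)$, which gives (ii). Finally, (iii) holds with $E=\{\sigma\ge-c,\ |w|^2\le R^2+1\}$. ∎

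Let $r>0$ be a regular value of $|x|$ on $X$, and let $\Sigma=X\cap\{|x|=r\}$. This is a compact manifold of real dimension $2d-1$. For $\lambda\ge1$ choose a maximal subset $P_\lambda\subset\Sigma$ whose points have mutual distances at least $\lambda^{-1/2}$. For $p\in P_\lambda$ put
$$\phi_p(x)=\exp\big(\lambda(\langle x,p\rangle-r^2)\big).$$
On $\Sigma$ we have $|\phi_p(x)|=\exp(-\lambda|x-p|^2/2)$. A ball of radius $T\lambda^{-1/2}$ contains at most $(2T+1)^{2N}$ points of $P_\lambda$. Hence there is a constant $C_0$, independent of $\lambda$, such that
$$\sum_p|\phi_p(x)|\le C_0,\qquad\sum_p|x-p|\,|\phi_p(x)|\le C_0\lambda^{-1/2},\qquad x\in\Sigma.\tag{1}$$
Moreover, $\sum_p|\phi_p|\to0$ uniformly on compact subsets of $\{|x|<r\}$ as $\lambda\to\infty$.

**2.2 Lemma.** *There is an $\eta>0$, depending only on $\Sigma$ and $n$, with the following property. Let $\lambda\ge1$ and $P\subset P_\lambda$, and for each $p\in P$ let $W_p\subset\mathbf C^n$ be a linear subspace of dimension at least $d$. Then there are vectors $a_p\in W_p$ with $|a_p|\le1$ such that $v=\sum_{p\in P}a_p\phi_p$ satisfies $|v(x)|\ge\eta$ for every $x\in\Sigma$ within distance $\lambda^{-1/2}$ of $P$.*

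*Proof.* Choose the $a_p$ independently, each uniformly distributed in the unit ball of $W_p$. Let $T$ be a large number and let $\epsilon=e^{-T}$. Below, $C$ denotes constants depending only on $\Sigma$ and $n$.

Fix $p\in P$ and write $\tau_q=\lambda^{1/2}|q-p|$. On the ball $|x-p|\le\lambda^{-1/2}$ in $\mathbf C^N$, the function
$$\phi_q/\phi_p=\exp(\lambda\langle x,q-p\rangle)$$
has modulus at most $\exp(\tau_q-\tau_q^2/2)$, and its gradient is at most $\lambda^{1/2}\tau_q$ times this bound. Therefore
$$b_p=\sum_{q\in P,\ 0<\tau_q\le T}a_q\phi_q/\phi_p$$
has Lipschitz constant at most $C\lambda^{1/2}$ on this ball. For large $T$ we also have $|v/\phi_p-a_p-b_p|\le\epsilon/2$ there.

Let $\Sigma_p$ be the intersection of this ball with $\Sigma$. Let $\mathcal A_p$ be the event that $|a_p+b_p(x)|<\epsilon$ for some $x\in\Sigma_p$. The set $\Sigma_p$ is covered by $C\epsilon^{1-2d}$ balls of radius $\epsilon\lambda^{-1/2}$. So, once the $a_q$ with $q\ne p$ are fixed, $\mathcal A_p$ forces $a_p$ into a union of $C\epsilon^{1-2d}$ balls of radius $C\epsilon$. Since $W_p$ has real dimension at least $2d$, the probability of $\mathcal A_p$ is at most $C\epsilon$.

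The event $\mathcal A_p$ is independent of the family of all $\mathcal A_q$ with $\tau_q>2T$. At most $(4T+1)^{2N}$ indices remain, counting $p$ itself. Fix $T$ so large that
$$e\cdot Ce^{-T}(4T+1)^{2N}\le1.$$
By the Lovász local lemma [1, Chapter 5], there is a choice of the $a_p$ for which no $\mathcal A_p$ occurs. Since $|\phi_p|\ge e^{-1/2}$ on $\Sigma_p$, we may take $\eta=\epsilon/4$. ∎

In the rest of this section, $G$, $H$, $Q$ and $w$ are as in lemma 2.1, and $\pi\colon G\to Q$ is the projection. We assume
$$m:=\dim Q\ge d+1,\qquad 2k\ge d.$$

**2.3 Lemma.** *Let $f\colon X\to G$ be holomorphic, let $K\subset X\cap\{|x|<r\}$ be compact, and let $R,\epsilon>0$. Then there are holomorphic maps $u_1,\dots,u_l\colon X\to\mathfrak g$ with $\sum_j\sup_K|u_j|<\epsilon$ such that $f'=\exp(u_l)\cdots\exp(u_1)f$ satisfies $|w\circ\pi\circ f'|>R$ on $\Sigma$.*

*Proof.* Take $\rho_t$ and $E$ from lemma 2.1 with $D=\pi f(\Sigma)$. By (i) it suffices to find $\delta>0$ with the following property.

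> If $h\colon X\to Q$ is holomorphic and $\rho_t\circ h>0$ on $\Sigma$, then there is a holomorphic $u\colon X\to\mathfrak g$, arbitrarily small on $K$, such that $\rho_{t'}(\exp(u)h)>0$ on $\Sigma$ whenever $|t'-t|\le\delta$.

The point is that $\delta$ must not depend on $t$ or $h$.

Let $E_1=\exp(\overline{\mathbf B})E$, and let $E_2$ be a compact neighborhood of $E_1$. By (ii) there is a $\mu>0$ such that $d\rho_t(q)\ne0$ on the compact set
$$Z=\{(t,q):q\in E_2,\ |\rho_t(q)|\le3\mu\}.$$
For $(t,q)\in Z$ and $\zeta\in\mathfrak g$, Taylor's formula gives
$$\rho_t(\exp(\zeta)q)=\rho_t(q)+\operatorname{Re}\big(\ell(\zeta)+b(\zeta,\zeta)\big)+\mathcal L(\zeta)+O(|\zeta|^3).$$
Here $\ell\neq0$ is complex linear and $b$ is complex bilinear. The Hermitian form $\mathcal L$ is nonnegative. Its kernel is the isotropy algebra $\mathfrak g_q$, which has codimension $m$ and lies in $\ker\ell$.

Thus $W=\ker\ell\cap\mathfrak g_q^\perp$ has dimension $m-1\ge d$, and $\mathcal L$ is positive definite on $W$. Let $\nu$ be the shortest vector with $\ell(\nu)=1$, and put $B(\zeta,\zeta')=b(\zeta,\zeta')\nu$. These data depend smoothly on $(t,q)$. By compactness there are $c,s_0>0$ such that
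$$\rho_t\big(\exp(\zeta-B(\zeta,\zeta))q\big)\ge\rho_t(q)+c|\zeta|^2,\qquad|\zeta-B(\zeta,\zeta)|\le\tfrac12,\tag{2}$$
whenever $(t,q)\in Z$, $\zeta\in W$ and $|\zeta|\le s_0$.

Set $s=s_0/C_0$ and $\gamma=\min\{\mu,\ cs^2\eta^2/2\}$. Choose $\delta$ so that $|\rho_t-\rho_{t'}|<\gamma$ on $E$ when $|t-t'|\le\delta$.

Now let $t$ and $h$ be given. Put
$$O=\{x\in\Sigma:h(x)\in\operatorname{Int}E_2,\ \rho_t(h(x))<3\mu\},$$
$$\Sigma_0=\{x\in\Sigma:h(x)\in E_1,\ \rho_t(h(x))\le2\mu\}.$$
Choose a smooth $\chi\colon\Sigma\to[0,1]$ with compact support in $O$ and with $\chi=1$ on $\Sigma_0$. For $x\in O$, let $W_x$ and $B_x$ be the data at $(t,h(x))$, and let $\Pi_x$ be the orthogonal projection onto $W_x$. Extend $\chi\Pi$ by zero to $\Sigma$, and extend $B$ smoothly from $\operatorname{supp}\chi$ to $\Sigma$.

Apply lemma 2.2 with $P=P_\lambda\cap O$ to get $a_p$ and $v$. With $c_p=s\chi(p)a_p$, define
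$$u=\sum_pc_p\phi_p-\sum_{p,p'}B_p(c_p,c_{p'})\phi_p\phi_{p'}.$$
This map is holomorphic on $X$, and it tends to $0$ on $K$ as $\lambda\to\infty$.

For $x\in\Sigma$ let $\zeta(x)=s\chi(x)\Pi_xv(x)$, so that $|\zeta(x)|\le s_0$. The functions $\chi$, $\chi\Pi$ and $B$ are Lipschitz on $\Sigma$, and $\Pi_pa_p=a_p$. Hence (1) gives, uniformly on $\Sigma$,
$$\sum_pc_p\phi_p=s\chi v+O(\lambda^{-1/2})=\zeta+O(\lambda^{-1/2}),\qquad u=\zeta-B(\zeta,\zeta)+O(\lambda^{-1/2}).$$
The constants in these error terms depend on $h$, but not on $\lambda$.

For large $\lambda$, every point of $\Sigma_0$ lies within $\lambda^{-1/2}$ of $P$, and so $|\zeta|\ge s\eta-o(1)$ on $\Sigma_0$. Let $h'=\exp(u)h$. By (2),
$$\rho_t\circ h'\ge\rho_t\circ h+c|\zeta|^2-o(1)\quad\text{on }\Sigma.$$
Thus for large $\lambda$ we have $|u|\le1$ and $\rho_t\circ h'>0$ on $\Sigma$. We also have $\rho_t(h'(x))>\gamma$ whenever $x\in\Sigma$ and $h(x)\in E_1$.

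Let $x\in\Sigma$ and $|t'-t|\le\delta$. If $h'(x)\notin E$, then $\rho_{t'}(h'(x))>0$ by (iii). If $h'(x)\in E$, then $h(x)\in E_1$, and $\rho_{t'}(h'(x))>0$ by the choice of $\delta$. ∎

**2.4 Lemma.** *Every continuous map $X\to G$ is homotopic to a holomorphic map $f$ for which $h=w\circ\pi\circ f\colon X\to\mathbf C^M$ has the following properties:*

(a) *$\{x:\dim\ker dh_x\ge i\}$ has dimension at most $d-2i$ for each $i\ge1$;*

(b) *$\{(x,y):x\ne y,\ h(x)=h(y)\}$ has dimension at most $d-1$;*

(c) *there are sequences $r_j\uparrow\infty$ and $2<R_j\uparrow\infty$ such that $|h|>R_j$ on $X\cap\{|x|=r_j\}$ and $|h|<R_{j+1}-2$ on $X\cap\{|x|\le r_j\}$.*

*Proof.* By Grauert's Oka principle (see [13, Chapter 5]) we may start with a holomorphic map $f_0$.

For a holomorphic $f$, consider the maps $\pi(\exp(u)f)$, where $u\colon\mathbf C^N\to\mathfrak g$ is affine. At $u=0$, both the $1$-jet at a point and the pair of values at two distinct points depend submersively on $u$. The $1$-jets of maps $X\to Q$ with kernel of dimension $i$ form a submanifold of codimension $i(m-d+i)\ge2i$. The diagonal of $Q\times Q$ has codimension $m\ge d+1$.

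By the transversality theorem, almost every small $u$ therefore gives (a) at the points of a given compact subset of $X$, and (b) at the points of a given compact set of distinct pairs. These bounds persist under perturbations which are small on a neighborhood of the points involved, because the dimension of a zero set is upper semicontinuous.

Put $r_0=0$ and $R_0=2$. Given $f_j$, $r_j$ and $R_j$, choose a regular value $r_{j+1}>r_j+1$. Choose $R_{j+1}>R_j+1$ so that $|w\pi f_j|<R_{j+1}-2$ where $|x|\le r_j$. Apply lemma 2.3 with $r=r_{j+1}$, $R=R_{j+1}$ and $K=X\cap\{|x|\le r_j+1\}$. Then perturb as above to get (a) where $|x|\le r_{j+1}$, and (b) at the pairs of such points with $|x-y|\ge1/(j+1)$. Call the result $f_{j+1}$.

If the successive changes are small enough, the $f_j$ converge locally uniformly to a map $f$ satisfying (a)–(c). Each factor $\exp(u)$ is joined to the identity by $\exp(tu)$, $0\le t\le1$. On every compact set these homotopies are summably small, so together they join $f_0$ to $f$. ∎

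We identify the universal covering group of $H$ with the manifold $\mathbf C^k$, with identity element $0$ and product $*$. Let $\psi\colon\mathbf C^k\to H$ be the covering homomorphism. The next lemma describes the fibres to which proposition 1.2 will be applied. The Oka property of the configuration spaces which occur in it is known; compare [18].

**2.5 Lemma.** *Let $0\le i_1,\dots,i_s\le k$ and $i=\max\{1,i_1,\dots,i_s\}$. Let $Y$ be the set of points*
$$(z_\nu,A_\nu)_{\nu=1}^s\in\prod_\nu\big(\mathbf C^k\times\operatorname{Hom}(\mathbf C^{i_\nu},\mathbf C^k)\big)$$
*such that the $\psi(z_\nu)$ are distinct and every $A_\nu$ is injective. Then $Y$ is a $(2k-2i)$-connected Oka manifold.*

*Proof.* The complement of $Y$ in the ambient vector space is a closed analytic set of codimension at least $k-i+1$. This gives the connectivity.

Homogeneous manifolds are Oka, and the Oka property passes to products and covering spaces. So it remains to show that the space of ordered $s$-tuples of distinct points of $H$ is Oka. By An, Du, Guo, Wang and Xie [2], a complex manifold is Oka if each of its points is the image of $0$ under an entire map which is a submersion at $0$. We check this condition.

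Write $H$ as a product of copies of $\mathbf C$ and $\mathbf C^*$, with coordinates $y_1,\dots,y_k$. Let $\theta_a$ be the invariant vector field on the $a$-th factor. For $b\ne a$ and a polynomial $\varphi$, the field $\varphi(y_b)\theta_a$ is complete.

Suppose that every coordinate separates the points of a tuple. Then these fields span the tangent space at the tuple, and a composition of their flows gives the required entire map. Every tuple can be moved into this position by such flows. Indeed, if two points differ in $y_b$, a short flow of $y_b\theta_a$ separates them in $y_a$ and preserves all existing separations. ∎

From now on fix $f$ and $h$ as in lemma 2.4. For a map $g$ from a subset of $X$ to $\mathbf C^k$, write
$$f_g=f\cdot\psi(g).$$
Then $w\circ\pi\circ f_g=h$ and $(f_g)_{g'}=f_{g*g'}$.

Let $V\subset X$ be open, and suppose that $h\colon V\to R\mathbf B$ is proper. Its fibres are finite, since $X$ is Stein. In the next lemma, preimages under $h$ are taken in $V$.

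We call $f_g$ *good over* a point $q$ if it is injective on $h^{-1}(q)$ and is an immersion at each point of $h^{-1}(q)$. Since $\ker d(f_g)\subset\ker dh$, this condition depends only on the data
$$J_q(g)=\big(g(x),\ dg_x|_{\ker dh_x}\big)_{x\in h^{-1}(q)}.$$
It is an open condition on the pair $(q,g)$. Indeed, $h$ is proper, and a map which is good over $q$ embeds a neighborhood of $h^{-1}(q)$.

**2.6 Lemma.** *Let $0<R'<R$, and let $D\subset R'\mathbf B$ be a closed ball or the empty set. Let $g_0\colon V\to\mathbf C^k$ be holomorphic, with $f_{g_0}$ good over $D$. Then there is a holomorphic map $g\colon h^{-1}(R'\mathbf B)\to\mathbf C^k$, arbitrarily close to $g_0$ on $h^{-1}(D)$, such that $f_g$ is an injective immersion.*

*Proof.* By (a), (b) and the proper mapping theorem, there is a closed analytic set $S_{d-1}\subset h(V)$ of dimension at most $d-1$ over whose complement $h$ is an injective immersion. Every $f_g$ is good over this complement.

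Since $h$ is finite, we can continue with closed analytic sets
$$S_{d-1}\supset S_{d-2}\supset\dots\supset S_{-1}=\emptyset$$
such that each stratum $S_p\setminus S_{p-1}$ is empty or a manifold of pure dimension $p$. We can also arrange that the reduced preimage of each stratum is an unramified covering of it, on which $\dim\ker dh$ is locally constant. Here $dh$ is still the differential of $h$ on $V$.

We make the map good over $D\cup S_p$ by induction on $p$, shrinking the ball slightly at each of the $d$ steps. After replacing $f$ by the current $f_g$, we may suppose that $f$ is defined over $R_a\mathbf B$, where $R_a>R'$, and is good over $D\cup(S_{p-1}\cap R_a\mathbf B)$. Choose $R'<R_c<R_b<R_a$.

Let $\mathcal I$ be the ideal sheaf of $h^{-1}(S_{p-1})$. The direct image $h_*(\mathcal I^2)$ is coherent. By Cartan's theorem A it has sections $u_1,\dots,u_l$ which generate it at every point of $R_b\overline{\mathbf B}$. For $\alpha\in(\mathbf C^k)^l$ put $g_\alpha=\sum\alpha_ju_j$, and let
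$$\mathcal E=\{(q,\alpha)\in R_b\mathbf B\times\mathbf C^{kl}:\ q\notin S_p,\text{ or }f_{g_\alpha}\text{ is good over }q\}.$$
This set is open. It is the full product over the complement of $S_p$. It is also the full product over $S_{p-1}$, since $g_\alpha$ vanishes to second order on the preimage of that set.

We claim that $\mathcal E$ is a holomorphic fibre bundle over each component of $S_p\setminus S_{p-1}$. Locally on such a component, let $x_1(q),\dots,x_s(q)$ be the sheets of the covering. Trivialize the bundles $\ker dh$ along them, and let $i_1,\dots,i_s$ be their ranks.

The $u_j$ generate $\bigoplus_\nu\mathcal O_{X,x_\nu(q)}$ as a module over the germs at $q$. Functions pulled back by $h$ have zero derivative along $\ker dh$. Hence the linear map $\alpha\mapsto J_q(g_\alpha)$ is surjective, and it depends holomorphically on $q$.

The points $\pi f(x_\nu(q))$ coincide, since $w$ is injective. Choose a local holomorphic section $y$ of $\pi$ near this common point. Near $x_\nu$ we can write $f=(y\circ\pi f)\,\psi(\gamma_\nu)$ with $\gamma_\nu$ holomorphic, and then
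$$f_g=(y\circ\pi f)\,\psi(\gamma_\nu*g).$$
The first factor takes the same value at all the $x_\nu(q)$, and its derivative along $\ker dh$ vanishes. So $f_g$ is good over $q$ exactly when the values of the $\gamma_\nu*g$, together with their derivatives along $\ker dh$, form a point of the manifold $Y$ of lemma 2.5.

Multiplication by the $\gamma_\nu$ acts on the data $J_q$ by a biholomorphism depending holomorphically on $q$. This proves the claim. The fibre is the product of $Y$ with a vector space.

If all $i_\nu$ vanish, then $p\le d-1\le2k-1$. Otherwise (a) gives $p\le d-2i\le2k-2i$ for $i=\max i_\nu$, and in particular $i\le k$. In either case lemma 2.5 shows that the fibre is a nonempty, $(p-1)$-connected Oka manifold.

Next we find a continuous section. The set $B=D\cup(S_{p-1}\cap R_b\overline{\mathbf B})$ is polynomially convex. Choose a smooth function $\tau\ge0$ on $\mathbf C^M$ which vanishes exactly on $B$ and is strictly plurisubharmonic elsewhere. Let $\beta=|q|^2-R_c^2$. For small $\epsilon>0$, the zero section lies in $\mathcal E$ over $\{\tau\le\epsilon,\ \beta\le0\}$. For generic $\epsilon$ and $R_c$, the set
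$$W=S_p\cap\{\tau\ge\epsilon,\ \beta\le0\}$$
is a compact manifold with corners inside the stratum $S_p\setminus S_{p-1}$.

Up to homotopy, $W$ is obtained from $W\cap\{\tau=\epsilon\}$ by attaching cells of dimension at most $p$. This is the relative Andreotti–Frankel theorem; compare [15]. To see it here, apply Morse theory to a small perturbation of $t=(\tau-\epsilon)/(\tau-\epsilon-\beta)$, which has no critical points near the corners. Its level sets are the zero sets of the strictly plurisubharmonic functions $(1-t)(\tau-\epsilon)+t\beta$, so every index is at most $p$.

Since the fibres are $(p-1)$-connected, the zero section over $W\cap\{\tau=\epsilon\}$ extends to a section of $\mathcal E$ over $W$. Extend it by zero on $\{\tau\le\epsilon\}$, and then to $R_c\overline{\mathbf B}$ by Tietze's theorem. As there is no constraint off $S_p$, the result is a continuous section of $\mathcal E$. It vanishes near $D$.

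Proposition 1.2 now gives a holomorphic section $\alpha(q)$ over $R_c\mathbf B$ which is as small as we like on $D$. Put $g=\sum(\alpha_j\circ h)u_j$. Then $J_q(g)=J_q(g_{\alpha(q)})$ for every $q$. Hence $f_g$ is good over $S_p\cap R_c\mathbf B$, and it remains good over $D$ if $\alpha$ is small enough there. This completes the induction.

After the last step, $f_g$ is good over all of $R'\mathbf B$. Since $w\circ\pi\circ f_g=h$, it is an injective immersion. ∎

## 3. Proof of theorem 1.1

By Matsushima [20], a connected Stein Lie group is biholomorphic to the product of a vector space and a connected reductive group. A connected reductive group is a semidirect product of its derived group and a torus. The theorem concerns only the complex manifold underlying $G$, so we may assume that $G=G_0\times A$ as in lemma 2.1.

Put $k=\lceil d/2\rceil$. The hypotheses give
$$2\le k\le\lceil n/3\rceil,\qquad n-k\ge d+1,\qquad 2k\ge d,$$
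so all the lemmas of section 2 apply. Take $f$, $h$, $r_j$ and $R_j$ from lemma 2.4, with $f$ in the given homotopy class. For any holomorphic $g\colon X\to\mathbf C^k$, the maps $f_{tg}$, $0\le t\le1$, join $f$ to $f_g$. It therefore suffices to find $g$ such that $f_g$ is a proper embedding.

For $j\ge1$ define
$$\begin{aligned}
V_j&=\{x\in X:\ |x|<r_j,\ |h(x)|<R_j\},\\
K_j&=\{x\in V_j:\ |h(x)|\le R_j-1\},\\
K_j'&=\{x\in V_{j+1}:\ |x|>r_j,\ |h(x)|\le R_j-1\}.
\end{aligned}$$
Each $V_j$ is Stein. Property (c) has the following consequences:

- The map $h\colon V_j\to R_j\mathbf B$ is proper.
- The sets $K_j$ and $K_j'$ are disjoint compact subsets of $\operatorname{Int}K_{j+1}$.
- The sets $K_j$ exhaust $X$.
- The union $K_j\cup K_j'$ is the full preimage in $V_{j+1}$ of the ball $D_j=(R_j-1)\overline{\mathbf B}$. In particular, it is holomorphically convex in $V_{j+1}$.

Choose compact sets $L_1\subset L_2\subset\cdots$ whose interiors exhaust $G$. The inductive step is the following.

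**3.1 Lemma.** *Let $g_j$ be holomorphic near $K_j$, with $f_{g_j}$ an injective immersion there, and let $\epsilon_j>0$. Then there is a map $g_{j+1}$, holomorphic near $K_{j+1}$, such that*

(i) *$f_{g_{j+1}}$ is an injective immersion near $K_{j+1}$,*

(ii) *$|g_{j+1}-g_j|<\epsilon_j$ on $K_j$, and*

(iii) *$f_{g_{j+1}}(K_j')\cap L_j=\emptyset$.*

*Proof.* Apply lemma 2.6 on $V_{j+1}$ with $D=\emptyset$, $g_0=0$ and $R'=R_{j+1}-1/2$. This gives $g'$ such that $f_{g'}$ is an injective immersion near $K_{j+1}$.

The subgroup $H$ is closed and noncompact. Hence there is a $c\in\mathbf C^k$ such that $f_{g'}(K_j')\psi(c)$ misses the compact set $L_j\cup f_{g_j}(K_j)$. Let $g''=g_j$ near $K_j$ and $g''=g'*c$ near $K_j'$. Then $f_{g''}$ is an injective immersion near $K_j\cup K_j'$, and it maps $K_j'$ outside $L_j$.

By the Oka–Weil theorem, we can approximate $g''$ on a neighborhood of $K_j\cup K_j'$ by a holomorphic map $g_0\colon V_{j+1}\to\mathbf C^k$. If the approximation is close, $f_{g_0}$ is good over $D_j$. Apply lemma 2.6 once more, with this $g_0$, with $D=D_j$ and with the same $R'$. The resulting map $g_{j+1}$ satisfies (i). It satisfies (ii) and (iii) if both approximations are close enough. ∎

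Lemma 2.6 on $V_1$, with $D=\emptyset$, provides $g_1$. We then apply lemma 3.1 repeatedly, choosing the numbers $\epsilon_j$ as follows.

Once $g_j$ is known for some $j\ge2$, there is a $\delta_j>0$ with the following property. If $g$ is holomorphic near $K_j$ and $|g-g_j|\le\delta_j$ on $K_j$, then $f_g$ is an injective immersion on $K_{j-1}$ and maps $K_{j-1}'$ outside $L_{j-1}$. This follows from (i), (iii) and Cauchy's estimates. Put $\delta_1=1$ and take
$$\epsilon_j=2^{-j}\min\{\delta_1,\dots,\delta_j\}.$$

The maps $g_j$ then converge locally uniformly to a holomorphic map $g\colon X\to\mathbf C^k$ with $|g-g_j|\le\delta_j$ on $K_j$. Hence $f_g$ is an injective immersion of $X$, and $f_g(K_j')\cap L_j=\emptyset$ for every $j$.

It remains to check properness. Let $x\in K_{j+1}\setminus K_j$. If $x\in K_j'$, then $f_g(x)\notin L_j$. Otherwise
$$|w\circ\pi\circ f_g(x)|=|h(x)|>R_j-1.$$
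So a given compact subset of $G$ misses $f_g(K_{j+1}\setminus K_j)$ for all large $j$. Thus $f_g$ is a proper holomorphic embedding in the given homotopy class. ∎
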